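\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\PP}{\mathbb{P}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
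\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Singular Hilbert Schemes]{Singular Hilbert Schemes\\
  {\footnotesize their stabilization and finite classification}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  The Hilbert polynomial of a subscheme of projective space is recorded by an
  integer partition. We prove that, when $k$ of its parts equal $1$, repeating
  any other part more than $k+3$ times changes the Hilbert scheme only by
  smooth factors. In a fixed projective space of dimension at least three, it
  follows that the number of irreducible components is bounded exactly when
  $k$ is bounded. This confirms a prediction of Skjelnes and Smith. It also
  follows that the irreducible, normal, or Cohen--Macaulay Hilbert schemes
  form finitely many families.
\end{abstract}

\maketitle

\section*{Overview}

\noindent
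The Hilbert schemes of projective space are connected~\cite{Har66}, but they
obey few other general laws. They exhibit every singularity type defined over
the integers~\cite{Vak}, and already for space curves the number of
irreducible components outgrows every polynomial in the degree and
genus~\cite{EHM}. At the other extreme, Skjelnes--Smith~\cite{SS}, building on
Staal~\cite{Sta} and Ramkumar~\cite{Ram23}, show that the smooth ones fit into
seven families. They ask for a similar description of the irreducible ones.
They also report experiments suggesting that a single integer, read off from
the Hilbert polynomial, controls the size of the intersection graph of the
components. This article derives a precise form of their prediction from a
finiteness theorem that applies to every Hilbert polynomial.

We work over an algebraically closed field $\KK$ of any characteristic. The
Hilbert polynomials of the closed subschemes $Z \subsetneq \PP^m$ are the
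polynomials
\[
  p_\lambda(t) \coloneqq \sum_{j} \binom{t+\lambda_j-j}{\lambda_j-1},
\]
where $\lambda$ is an integer partition
$m \ge \lambda_1 \ge \lambda_2 \ge \dotsb \ge 1$, possibly empty. We write
$\lambda = (m^{a_m},\dotsc,2^{a_2},1^{a_1})$ when exactly $a_j$ parts equal
$j$, and we set $H(\lambda) \coloneqq \Hilb^{p_\lambda}(\PP^m)$. The integer
in the prediction is $a_1$.

To compare these schemes, call a morphism $W \to H$ a \emph{stable fibration}
if it is surjective, its closed fibres are irreducible, and, for some $n$, the
scheme $W$ is covered by open subschemes that are isomorphic over $H$ to open
subschemes of $\AA^n \times H$. Two schemes are \emph{stably equivalent} if
they are the targets of stable fibrations with a common source. Such schemes
have the same singularities up to smooth factors. Moreover, their irreducible
components correspond under a bijection that preserves incidence, generic
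multiplicity, and stable birational type.

\begin{maintheorem}
  \label{t:A}
  Let $m \ge 3$ and let $\lambda = (m^{a_m},\dotsc,2^{a_2},1^{k})$. The
  Hilbert scheme $H(\lambda)$ is stably equivalent to $H(\bar\lambda)$, where
  \[
    \bar\lambda \coloneqq \bigl((m-1)^{b_{m-1}},\dotsc,2^{b_2},1^{k}\bigr)
    \qquad\text{and}\qquad b_j \coloneqq \min(a_j,\,k+3).
  \]
  In particular, the Hilbert schemes of $\PP^m$ with $a_1 = k$ lie in at most
  $(k+4)^{m-2}$ stable equivalence classes.
\end{maintheorem}

For instance, the components and singularities of the Hilbert scheme of curves
of degree $d$ and genus $\binom{d-1}{2}-k$ are the same for all $d \ge k+3$.
The constant $3$ cannot be lowered. The case $k=1$ is the jump from the
singular scheme $H(2^3,1)$ to the smooth scheme $H(2^4,1)$ in the list of
\cite{SS}; see Example~\ref{e:sharp}. Our second result is the promised form of
the prediction.

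\begin{maintheorem}
  \label{t:B}
  Fix $m \ge 3$ and let $c(\lambda)$ be the number of irreducible components
  of $H(\lambda)$. For any set of partitions $\lambda$ with parts at most $m$,
  the following are equivalent:
  \begin{enumerate}
  \item the number $a_1$ is bounded,
  \item the schemes $H(\lambda)$ lie in finitely many stable equivalence
    classes,
  \item the number $c(\lambda)$ is bounded,
  \item the difference between the dimensions of two components of
    $H(\lambda)$ is bounded.
  \end{enumerate}
  Moreover, we have $\log_2 c(\lambda) \le \binom{m(a_1+4)+1}{m}^2$. When
  $m \ge 4$ and $\KK$ has characteristic zero, we also have
  $\log_2 c(\lambda) \ge \lfloor a_1^{1/3} \rfloor - 1$.
\end{maintheorem}

The third result shows that a finite classification is not a special feature
of smoothness. By a \emph{family} of partitions, we mean a set obtained by
fixing $a_1 = k$ and, for each $j \ge 2$, either fixing $a_j$ or requiring
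only that $a_j \ge k+3$.

\begin{maintheorem}
  \label{t:C}
  Fix $m \ge 3$ and one of the following properties: irreducible,
  equidimensional, normal, Cohen--Macaulay, Gorenstein. The scheme
  $H(\lambda)$ has this property if and only if $a_1 \le 77$ and
  $H(\bar\lambda)$ has it. Hence, these partitions $\lambda$ form a finite
  union of families. When $m \ge 4$ and $\KK$ has characteristic zero, one may
  replace $77$ by $7$, and the same statement holds for reducedness with $20$
  in place of $77$.
\end{maintheorem}

Theorem~\ref{t:C} reduces each classification to finitely many explicit
schemes, but it does not decide those cases. For $m=3$, they include the
Hilbert schemes of at most $77$ points, whose irreducibility we leave open.
The ambient space must also be fixed in Theorem~\ref{t:B}; see
Corollary~\ref{c:span} and Example~\ref{e:m}. Is there nevertheless a
classification of the normal Hilbert schemes that is uniform in $m$? Does
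Theorem~\ref{t:A} extend to the Quot schemes studied in \cite{SSS,Ram26}?

\subsection*{Strategy of proof}

Borel-fixed points play no direct role in our argument. Suppose that a part
$i \ge 2$ occurs at least $k+3$ times in $\lambda$, and let $\mu$ consist of
the parts that are at least $i$. The points of $H(\mu)$ are the residual flags
of \cite{SS}. We first prove that every subscheme with Hilbert polynomial
$p_\lambda$ contains a unique such flag, and that this remains true in
infinitesimal families. This identifies the entire scheme $H(\lambda)$ with a
relative Quot scheme over $H(\mu)$; see Theorem~\ref{t:quot}. In the equations
of that Quot scheme, the multiplicity $a_i$ enters through a single form of
degree $a_i$, which multiplies sections of very negative degree. A
Cayley--Hamilton argument shows that these sections have finite support and
that all but a bounded number of the coefficients of the form are free
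parameters.

The closest earlier results concern plane curves with extra points. For curves
in $\PP^3$, the set-theoretic part of Theorem~\ref{t:quot} follows from
Hartshorne's bound on the genus of a nonplanar curve~\cite{Har94}, and
Chen--Nollet~\cite{CN} prove irreducibility when $k \le 3$ and $d \ge 6$. When
$\mu$ consists of all parts greater than $1$,
Ramkumar~\cite[Theorem~D]{Ram26} shows that the relative Quot scheme is always
a closed subscheme of $H(\lambda)$. We borrow two ideas. The use of Gotzmann
persistence to detect a subscheme follows
Bigatti--Geramita--Migliore~\cite{BGM}, and the determinant argument in
Lemma~\ref{l:det} adapts Fogarty's extraction of the divisorial part of a
family~\cite{Fog}.

\section{Frames and stable equivalence}

This section fixes notation and writes down equations for residual flags. All
schemes have finite type over $\KK$, and
$R \coloneqq \KK[x_0,\dotsc,x_m]$ is the homogeneous coordinate ring of
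$\PP^m$.

\subsection*{Stable fibrations}
A stable fibration is smooth, and hence open. The preimage of an irreducible
closed subset is therefore irreducible: any two of its nonempty open subsets
meet a common closed fibre, which is irreducible. It follows that stable
fibrations are closed under composition. They are also closed under base
change, so stable equivalence is an equivalence relation. Taking preimages
gives the bijection between components described in the overview, and it
shifts all of their dimensions by the same amount. Being reduced, normal,
Cohen--Macaulay, or Gorenstein both ascends and descends along a smooth
surjection. Thus, all the properties in Theorem~\ref{t:C} are invariants of
stable equivalence.

\subsection*{Hilbert functions}
For a partition $\lambda$ and an integer $t$, set
\[
  h_\lambda(t) \coloneqq \sum_{j \le t+1} \binom{t+\lambda_j-j}{\lambda_j-1}.
\]
Let $\lambda^\circ$ be obtained from $\lambda$ by deleting the parts equal to
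$1$, and let $\lambda^-$ be obtained from $\lambda^\circ$ by subtracting $1$
from each part. Pascal's identity gives
\begin{equation}
  \label{f:diff}
  p_\lambda(t)-p_\lambda(t-1) = p_{\lambda^-}(t)
  \qquad\text{and}\qquad
  h_{\lambda^\circ}(t)-h_{\lambda^\circ}(t-1) = h_{\lambda^-}(t).
\end{equation}
We use two classical facts about a homogeneous ideal $I$ in a polynomial ring
and the Hilbert function $h$ of its quotient.
\begin{itemize}
\item[(M)] If the Hilbert polynomial is $p_\lambda$, then $h \ge h_\lambda$.
  Indeed, the saturation of the lexicographic ideal associated to $h$ has
  Hilbert function $h_\lambda$; see \cite[Lemma~2.3 and Proposition~2.5]{SS}.
\item[(G)] If a partition $\kappa$ has at most $t$ parts and
  $h(t) = p_\kappa(t)$, then $h(t+1) \le p_\kappa(t+1)$. When equality holds,
  the forms in $I_t$ define a subscheme with Hilbert polynomial $p_\kappa$.
  These are the theorems of Macaulay and Gotzmann; see
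  \cite[Theorems~4.2.10 and~4.3.3]{BH}.
\end{itemize}

\subsection*{Frames}
Fix $2 \le i \le m$ and a partition $\mu = (m^{a_m},\dotsc,i^{a_i})$ with
$a_i > 0$.

\begin{definition}
  A \emph{frame} of type $\mu$ consists of a basis $x_0,\dotsc,x_m$ of $R_1$
  and, for each $i \le j \le m$, a nonzero form $f_j \in \KK[x_0,\dotsc,x_j]$
  of degree $a_j$. Set $F_j \coloneqq f_m f_{m-1} \dotsb f_j$ and
  $F_{m+1} \coloneqq 1$. The \emph{residual flag} of the frame is the
  subscheme $X$ defined by the ideal
  $I_X \coloneqq \langle g_m,\dotsc,g_i \rangle$, where
  \[
    g_j \coloneqq F_j\,x_j \quad\text{for $j>i$}
    \qquad\text{and}\qquad g_i \coloneqq F_i .
  \]
  We write $\Lambda_j$ for the $j$-plane $x_{j+1} = \dotsb = x_m = 0$ and
  $D_j \subset \Lambda_j$ for the divisor of $f_j$, which is empty when
  $a_j=0$.
\end{definition}

The scheme $X$ is the largest member of a residual flag in the sense of
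\cite{SS}. It depends only on the planes $\Lambda_j$ and divisors $D_j$ for
which $a_j>0$.

\begin{lemma}
  \label{l:frame}
  The residual flag $X$ of a frame has the following properties.
  \begin{enumerate}
  \item The relations $x_j\,g_l = (g_l/F_j)\,g_j$, for $i \le l < j \le m$,
    generate the syzygies of $g_m,\dotsc,g_i$.
  \item The ideals $I_X + \langle F_j \rangle$ filter $R/I_X$ with quotients
    $\bigl(\KK[x_0,\dotsc,x_j]/\langle f_j \rangle\bigr)(-\deg F_{j+1})$ for
    $i \le j \le m$.
  \item The ring $R/I_X$ has Hilbert function $h_\mu$ and equals
    $\bigoplus_t H^0\bigl(\cO_X(t)\bigr)$. The sheaf $\cO_X$ has no nonzero
    subsheaf of dimension at most $i-2$, and sections of $\cO_X(t)$ extend
    across closed subsets of dimension at most $i-3$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For $i \le l \le m$, we claim that
  \begin{equation}
    \label{f:colon}
    \langle g_m,\dotsc,g_{l+1} \rangle : F_{l+1}
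    = \langle x_m,\dotsc,x_{l+1} \rangle .
  \end{equation}
  The right side is visibly contained in the left. For the other inclusion,
  cancel $f_m$, set $x_m=0$, and use induction on $m-l$. The right side is a
  prime ideal that does not contain $g_l/F_{l+1}$, so it also equals
  $\langle g_m,\dotsc,g_{l+1} \rangle : g_l$. This proves~(1). Part~(2) follows
  from \eqref{f:colon} because
  $I_X + \langle F_l \rangle = \langle g_m,\dotsc,g_{l+1},F_l \rangle$. The
  nonzero quotients in~(2) are Cohen--Macaulay modules of Krull dimension
  $j \ge i \ge 2$, and their Hilbert functions sum to $h_\mu$. This gives~(3).
\end{proof}

The frames of type $\mu$ are parametrized by a smooth variety $P(\mu)$, namely
the product of $\GL_{m+1}$ with punctured affine spaces. Since the Hilbert
function is constant, the graded pieces of $R/I_X$ form vector bundles on
$P(\mu)$. Hence, the presentation in Lemma~\ref{l:frame}\,(1) holds for frames
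over any base, and there is a morphism $P(\mu) \to H(\mu)$. We rely on the
following result.

\begin{theorem}[{\cite[Proposition~1.11 and Theorem~3.2]{SS}}]
  \label{t:SS}
  Every closed point of $H(\mu)$ is the residual flag of a frame. When
  $a_i \ge 2$, the scheme $H(\mu)$ is the fibre product, over the partial flag
  variety of the planes $\Lambda_j$ with $a_j>0$, of the projective bundles of
  divisors $D_j \subset \Lambda_j$ of degree $a_j$.
\end{theorem}

When $a_i \ge 2$, the morphism $P(\mu) \to H(\mu)$ is therefore
Zariski-locally trivial, and its fibre is the product of a parabolic subgroup
and a torus. In particular, it is a stable fibration.

\section{Extracting a residual flag}

In this section, we realize a Hilbert scheme as a relative Quot scheme. The
starting point is that $a_1$ bounds the deviation from the smallest possible
Hilbert function.

\begin{lemma}
  \label{l:mono}
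  Let $Z \subset \PP^m$ have Hilbert polynomial $p_\lambda$ and saturated
  ideal $I_Z$. Let $M$ be either $R/I_Z$ or
  $\bigoplus_t H^0\bigl(\cO_Z(t)\bigr)$. The function
  $t \mapsto \dim M_t - h_{\lambda^\circ}(t)$ is nonnegative, nondecreasing,
  and eventually equal to $a_1$.
\end{lemma}

\begin{proof}
  A general linear form $\ell$ is a nonzerodivisor on $M$. The image of $R$ in
  $M/\ell M$ is a graded quotient of $R/\langle \ell \rangle$ with Hilbert
  polynomial $p_{\lambda^-}$. By (M) and \eqref{f:diff}, we have
  $\dim M_t - \dim M_{t-1} \ge h_{\lambda^\circ}(t)-h_{\lambda^\circ}(t-1)$.
  Finally, $h_{\lambda^\circ}(t)$ vanishes for $t<0$ and equals
  $p_\lambda(t)-a_1$ for $t \gg 0$.
\end{proof}

\subsection*{Standing notation}
For the rest of this section, fix $\lambda$ and an index $i$ satisfying
\begin{equation}
  \label{f:hyp}
  2 \le i \le m-1, \qquad k \coloneqq a_1, \qquad d \coloneqq a_i \ge k+3 .
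\end{equation}
Set $s \coloneqq a_m+\dotsb+a_{i+1}$ and $r \coloneqq s+d$. Write
$\lambda = (\mu,\nu)$, where $\mu$ consists of the first $r$ parts, so that
$p_\lambda(t) = p_\mu(t)+p_\nu(t-r)$ and $\deg p_\nu \le i-2$. Set
$\mu^+ \coloneqq (\lambda_1,\dotsc,\lambda_s,i+1)$.

Given a frame of type $\mu$, the ideal
$I_Y \coloneqq \langle g_m,\dotsc,g_{i+1} \rangle$ defines a residual flag
$Y \supset X$ of type $\mu^+$, whose last form is $f_{i+1}x_{i+1}$. These
generators have degree at most $s+1$, whereas $g_i$ has degree $r$. Thus,
$I_X$ and $I_Y$ agree in degrees less than $r$, and $X$ determines $Y$. Writing
$\Lambda \coloneqq \Lambda_i$, equation \eqref{f:colon} gives
$\cI_X/\cI_Y \cong \cO_\Lambda(-r)$. We deduce that
\begin{equation}
  \label{f:window}
  h_{\lambda^\circ}(t) = h_\mu(t) = p_{\mu^+}(t)
  \quad\text{for $s \le t < r$}, \qquad
  p_{\mu^+}(t)-p_\mu(t) = \binom{t-r+i}{i}.
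\end{equation}

\subsection*{Closed points}
We find $Y$ first, and then locate $X$ inside it.

\begin{proposition}
  \label{p:points}
  Every closed point $Z$ of $H(\lambda)$ contains a residual flag $X$ of type
  $\mu$. The image of $\cI_Y$ in $\cQ \coloneqq \cI_X/\cI_Z$ has finite length,
  and $h^0\bigl(\cQ(r-1)\bigr) \le k$.
\end{proposition}

\begin{proof}
  Let $h$ be the Hilbert function of $R/I_Z$ and set $t_0 \coloneqq s+k+1$, so
  that $t_0+1<r$. By Lemma~\ref{l:mono} and \eqref{f:window}, there is an
  integer $0 \le e \le k$ such that
  \[
    h(t_0) = p_{\mu^+}(t_0)+e
    \qquad\text{and}\qquad h(t_0+1) \ge p_{\mu^+}(t_0+1)+e .
  \]
  The partition $(\mu^+,1^e)$ has at most $t_0$ parts. By (G), the forms of
  degree $t_0$ in $I_Z$ define a subscheme $\tilde Y \supset Z$ with Hilbert
  polynomial $p_{\mu^+}+e$. Let $\cO_Y$ be the quotient of $\cO_{\tilde Y}$ by
  its largest subsheaf of finite length.

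  We claim that $Y$ is a residual flag of type $\mu^+$. A general hyperplane
  section $Y_0 \subset \PP^{m-1}$ has partition $(\mu^+)^-$, whose parts are at
  least $2$. By Theorem~\ref{t:SS} and Lemma~\ref{l:frame}, it has Hilbert
  function $h_{(\mu^+)^-}$ and satisfies $H^1\bigl(\cI_{Y_0}(t)\bigr)=0$ for
  all $t$. Hence, each map
  $H^1\bigl(\cI_Y(t-1)\bigr) \to H^1\bigl(\cI_Y(t)\bigr)$ is surjective. These
  groups vanish for $t \ll 0$, because $\cO_Y$ has no nonzero subsheaf of
  finite length, so they vanish for all $t$. Thus, $h_{(\mu^+)^-}$ is the first
  difference of the Hilbert function of $Y$. The claim follows from
  \eqref{f:diff} and Theorem~\ref{t:SS}. Choose a frame for $Y$, with forms
  $f_m,\dotsc,f_{i+2}$ and last form $f^+$.

  Let $\cJ$ be the image of $\cI_Z$ in $\cO_Y$. The sheaf
  $\cI_Y/(\cI_Y \cap \cI_Z)$ is a quotient of $\cI_Y/\cI_{\tilde Y}$, so it has
  finite length. By \eqref{f:window}, the Hilbert polynomial of $\cJ$ is
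  \begin{equation}
    \label{f:J}
    \binom{t-r+i}{i} + (\text{a polynomial of degree at most $i-2$}).
  \end{equation}
  In particular, $\cJ$ has dimension $i$ and multiplicity one. By
  Lemma~\ref{l:frame}\,(2), it lies in the subsheaf $F_{i+2}\,\cO_Y$, which is
  a twist of the structure sheaf of the divisor $f^+=0$ in $\Lambda_{i+1}$.
  Being pure of multiplicity one, $\cJ$ is annihilated by a linear factor of
  $f^+$. After a change of the coordinates $x_0,\dotsc,x_{i+1}$, this factor is
  $x_{i+1}$, and we write $f^+ = f_{i+1}x_{i+1}$. It follows that
  $\cJ \subseteq F_{i+1}\,\cO_Y \cong \cO_\Lambda(-s)$. The ideal sheaf
  $\cJ(s)$ on $\Lambda$ is the product of a principal ideal
  $\langle f_i \rangle$ and the ideal of a subscheme of codimension at least
  two. Comparing with \eqref{f:J} gives $\deg f_i = d$. The forms
  $f_m,\dotsc,f_i$ now constitute a frame of type $\mu$ whose residual flag $X$
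  lies in $Z$ and whose associated scheme is $Y$.

  For the last assertion, Lemma~\ref{l:frame}\,(3) shows that
  $H^0\bigl(\cO_Z(r-1)\bigr)$ surjects onto $H^0\bigl(\cO_X(r-1)\bigr)$, which
  has dimension $h_\mu(r-1) = h_{\lambda^\circ}(r-1)$. By Lemma~\ref{l:mono},
  the kernel has dimension at most $k$.
\end{proof}

\subsection*{Infinitesimal families}
Fix $Z$, $X$, $Y$, and $\cQ$ as in Proposition~\ref{p:points}, along with a
frame for $X$. Set $U \coloneqq \PP^m \setminus \Supp \cQ$; its complement has
dimension at most $i-2$. A deformation of $Z$ deforms $X \cap U$, and we must
show that the latter deformation has no poles. The first lemma treats the
generators of $I_Y$.

\begin{lemma}
  \label{l:poles}
  For any $\varphi \in \Hom(\cI_Z,\cO_X)$ and any $j>i$, the section
  $\varphi(g_j)$ of $\cO_X(\deg g_j)$ over $U$ is the restriction of a form.
\end{lemma}

\begin{proof}
  By Proposition~\ref{p:points}, the section $u \coloneqq \varphi(g_j)$ is
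  defined outside a finite set. When $i \ge 3$, we conclude by
  Lemma~\ref{l:frame}\,(3).

  Suppose that $i=2$, so $\cQ$ has length $k$. Consider the exact sequence
  \[
    0 \longrightarrow \cO_D(-s) \longrightarrow \cO_X \longrightarrow \cO_V
    \longrightarrow 0,
  \]
  where $D \coloneqq D_2$ is a plane curve of degree $d$ and $V$ is defined by
  $I_X + \langle F_3 \rangle$. The scheme $V$ is empty or is a residual flag
  with parts at least $3$, so the image of $u$ on $V$ is given by a form. After
  subtracting that form, $u$ becomes a section of $\cO_D(n)$ over $U$, where
  $n \coloneqq \deg g_j - s \le 1$. If a local function $w$ annihilates the
  image of $g_j$ in $\cQ$, then $w\,\varphi(g_j) = \varphi(w g_j)$ is regular.
  Hence, multiplication by $u$ defines an element of
  $\Hom_D\bigl(\cI_{\Gamma/D},\cO_D(n)\bigr)$ for a subscheme
  $\Gamma \subset D$ of length at most $k$. Since $d-3-n \ge k-1$, the scheme
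  $\Gamma$ imposes independent conditions on forms of degree $d-3-n$.
  Therefore, the map
  \[
    H^1\bigl(\cI_{\Gamma/D}(d-3-n)\bigr) \longrightarrow
    H^1\bigl(\cO_D(d-3-n)\bigr)
  \]
  is bijective. By Serre duality on $D$, so is
  $H^0\bigl(\cO_D(n)\bigr) \to \Hom_D\bigl(\cI_{\Gamma/D},\cO_D(n)\bigr)$. Thus,
  $u$ is regular, and it is given by a form.
\end{proof}

The section $\varphi(g_i)$ can have poles for an arbitrary homomorphism
$\varphi$, so the last generator requires a different argument. In what
follows, $A$ and $A'$ are local Artinian $\KK$-algebras with residue field
$\KK$, and deformations are flat and embedded in $\PP^m$.

\begin{lemma}
  \label{l:det}
  Let $Z_A$ and $Y_A$ be deformations of $Z$ and $Y$ over $A$ such that
  $Z_A \cap U \subset Y_A$. There is a point $X_A \in H(\mu)(A)$ with
  $X_A \subset Z_A$.
\end{lemma}

\begin{proof}
  On $U$, the kernel $\cL$ of $\cO_{Y_A} \to \cO_{Z_A}$ is flat over $A$ and
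  has closed fibre $\cO_\Lambda(-r)|_U$. Choose a complete intersection
  $C \subset \PP^m$ of dimension $i-2$ containing $\Supp \cQ$. After raising
  its equations to a large power, they annihilate the image of $\cI_{Y_A}$ in
  $\cO_{Z_A}$. Writing $C_A$ for the constant family, multiplication defines a
  morphism
  \[
    \cI_{C_A} \otimes^{\mathbf{L}} \cI_{Y_A} \longrightarrow \cI_{Z_A}.
  \]
  All three ideal sheaves are flat over $A$, and hence perfect on $\PP^m_A$.
  The cone $\cC$ of this morphism is thus a perfect complex. It is supported on
  $\Lambda \cup C$ and is isomorphic to $\cL$ outside $C$.

  Let $\pi$ be the projection to $\PP^i$ from an $(m-i-1)$-plane disjoint from
  $\Lambda \cup C$. Choose coordinates $y_0,\dotsc,y_m$ such that $\pi$ is given
  by $y_0,\dotsc,y_i$ and $\Lambda$ is cut out by $y_{i+1},\dotsc,y_m$. On the
  complement of its centre, $\pi$ is flat and affine, and it is finite on the
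  support of $\cC$. Hence, $\mathbf{R}\pi_* \cC$ is perfect on $\PP^i_A$ and
  has a determinant line bundle~\cite{KM}. Since $H^1(\PP^i,\cO)=0$, this line
  bundle is $\cO(n)$ for some integer $n$. Over
  $\Omega \coloneqq \PP^i \setminus \pi(C)$, the complex $\mathbf{R}\pi_*\cC$ is
  the sheaf $\pi_*\cL$. This sheaf is flat over $A$ with closed fibre
  $\cO_\Omega(-r)$, so it is invertible and equals its determinant. The
  complement of $\Omega$ has codimension two, which forces $n=-r$. We conclude
  that $\pi_*\cL(r)$ is freely generated over $\Omega$ by one section $\sigma$.

  For each $j>i$, we have $y_j\sigma = \ell_j\sigma$ for a section $\ell_j$ of
  $\cO(1)$ on $\Omega_A$. Such a section is a linear form in
  $A[y_0,\dotsc,y_i]$. The forms $y_j-\ell_j$ define a deformation $\Lambda_A$
  of $\Lambda$. View $\sigma$ as a section of $\cO_{Y_A}(r)$ on
  $\pi^{-1}(\Omega)$ supported on $\Lambda$. It extends by zero to the
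  complement of $\Sigma \coloneqq \Lambda \setminus \pi^{-1}(\Omega)$, and
  $\dim \Sigma \le i-2$. The sheaf $\cO_{Y_A}$ is an iterated extension of
  copies of $\cO_Y$. By Lemma~\ref{l:frame}\,(2), it is thus an iterated
  extension of Cohen--Macaulay sheaves of dimension at least $i$. Hence,
  $\sigma$ extends uniquely across $\Sigma$, and the forms $y_j-\ell_j$
  annihilate the extension.

  We obtain a map $\cO_{\Lambda_A}(-r) \to \cO_{Y_A}$. On the closed fibre, it
  is injective at the generic point of $\Lambda$, and so is injective. Its
  cokernel $\cO_{X_A}$ is therefore flat over $A$, with Hilbert polynomial
  $p_\mu$ by \eqref{f:window}. The schemes $X_A$ and $Z_A$ agree outside
  $\Sigma \cup C$. By Theorem~\ref{t:SS} and Lemma~\ref{l:frame}\,(3), the sheaf
  $\cO_{X_A}$ has no nonzero subsheaf supported on this set. Thus, the map
  $\cI_{Z_A} \to \cO_{X_A}$ is zero.
\end{proof}

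\begin{theorem}
  \label{t:quot}
  Assume \eqref{f:hyp}. The scheme of pairs $X \subset Z$ in
  $H(\mu) \times H(\lambda)$ projects isomorphically onto $H(\lambda)$.
  Equivalently, $H(\lambda)$ is the relative Quot scheme over $H(\mu)$ of
  quotients of the universal sheaf $\cI_X(r)$ having Hilbert polynomial
  $p_\nu$.
\end{theorem}

\begin{proof}
  It suffices to show that the projection is bijective on $A$-valued points for
  every $A$, because it is then \'etale and bijective. If $X_A \subset Z_A$ is
  a pair, then Lemma~\ref{l:frame}\,(3) identifies $\cI_{X_A}/\cI_{Z_A}$ with
  the largest subsheaf of $\cO_{Z_A}$ of dimension at most $i-2$. This proves
  injectivity.

  For surjectivity, we use induction on the length of the algebra, starting
  from Proposition~\ref{p:points}. Let $A' \to A$ be a surjection whose kernel
  $\langle \varepsilon \rangle$ is isomorphic to $\KK$. Let $Z_{A'}$ be a
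  deformation of $Z$ whose restriction $Z_A$ contains some
  $X_A \in H(\mu)(A)$. Since $P(\mu)$ is smooth over both $H(\mu)$ and $\KK$, we
  may extend our frame for $X$ to a frame for $X_A$, and then lift it to $A'$.
  Let $\tilde x_j$, $\tilde F_j$, $\tilde g_j$, and $\tilde X$ be the data
  attached to this lift. The map $\cI_{Z_{A'}} \to \cO_{\tilde X}$ vanishes
  modulo $\varepsilon$, so flatness shows that it equals $\varepsilon\varphi$
  for some $\varphi \in \Hom(\cI_Z,\cO_X)$. For each $j>i$,
  Lemma~\ref{l:poles} provides a form $u_j$ representing $\varphi(g_j)$. Set
  \[
    g_j' \coloneqq \tilde g_j + \varepsilon u_j ,
  \]
  and let $Y_{A'}$ be the subscheme defined by $g_m',\dotsc,g_{i+1}'$.

  On $U$, we have $X_A = Z_A$. Hence, locally on $U$, there are sections $w_j$
  such that $\tilde g_j + \varepsilon w_j$ lies in $\cI_{Z_{A'}}$. By the
  definition of $\varphi$, the difference $w_j-u_j$ lies in $\cI_X = \cI_Z$.
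  Thus, $g_j'$ lies in $\cI_{Z_{A'}}$ on $U$, and
  $Z_{A'} \cap U \subset Y_{A'}$. For $i<l<j$, we also have
  \[
    \tilde x_j\,g_l' - (\tilde g_l/\tilde F_j)\,g_j'
    = \varepsilon\bigl(x_j u_l - (g_l/F_j)\,u_j\bigr).
  \]
  The form in parentheses vanishes on $X \cap U$ because $\varphi$ is a
  homomorphism, so it lies in $I_X$. Its degree is at most $s+2<r$, so it lies
  in $I_Y$. By Lemma~\ref{l:frame}\,(1) applied to $Y$, every syzygy of
  $g_m,\dotsc,g_{i+1}$ therefore lifts to a syzygy of $g_m',\dotsc,g_{i+1}'$.
  This means that $Y_{A'}$ is flat over $A'$, and Lemma~\ref{l:det} completes
  the induction.
\end{proof}

\section{Changing a multiplicity}

This section shows that the stable equivalence class of the Quot scheme in
Theorem~\ref{t:quot} does not depend on $d$.

\subsection*{Sections of negative degree}
For a coherent sheaf $\cF$ on $\PP^m$, consider the condition
\begin{equation}
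  \label{f:star}
  h^0\bigl(\cF(-1)\bigr) \le k \quad\text{and}\quad
  x_0 \colon H^0\bigl(\cF(-2)\bigr) \to H^0\bigl(\cF(-1)\bigr)
  \text{ is injective}.
\end{equation}
The next lemma holds over nonreduced bases, and it does not assume that these
cohomology groups have constant dimension. The letter $u$ denotes a monomial in
$x_1,\dotsc,x_m$ of degree $|u|$.

\begin{lemma}
  \label{l:CH}
  Let $\cF$ be a coherent sheaf on $\PP^m_B$ that is flat over an affine scheme
  $B$. Condition~\eqref{f:star} on the fibres is open. If it holds at every
  closed point of $B$, then the following are true.
  \begin{enumerate}
  \item For each $u$ with $|u| \ge k$, there is a form $\Phi_u$ of degree $|u|$
    over $\cO(B)$, involving only $x_0$ and the variables dividing $u$, such
    that $\Phi_u \equiv u \pmod{x_0}$ and $\Phi_u$ annihilates
    $H^0\bigl(\cF_T(-n)\bigr)$ for all $n \ge k+1$ and all $B$-schemes $T$.
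  \item For $n \ge k+1$, the support of each section of $\cF_T(-n)$ is disjoint
    from the hyperplane $x_0=0$, and the map
    $x_0 \colon H^0\bigl(\cF_T(-n-1)\bigr) \to H^0\bigl(\cF_T(-n)\bigr)$ is
    bijective.
  \end{enumerate}
\end{lemma}

\begin{proof}
  By \cite[Th\'eor\`eme~7.7.6]{EGA}, there are finitely generated
  $\cO(B)$-modules $N_n$ and isomorphisms
  $H^0\bigl(\cF(-n) \otimes M\bigr) \cong \Hom(N_n,M)$ that are natural in the
  $\cO(B)$-module $M$. Multiplication by forms makes
  $N \coloneqq \bigoplus_{n \ge 1} N_n$ a graded module over
  $\cO(B)[x_0,\dotsc,x_m]$. By Nakayama's lemma, condition \eqref{f:star} holds
  at a point if and only if, near that point, $N_1$ is generated by $k$
  elements and $N_2 = x_0N_1$. This proves openness.

  On a fibre satisfying \eqref{f:star}, multiplication by $x_0$ is injective on
  the sections of degree $-n$ for every $n \ge 2$. Indeed, a nonzero section in
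  the kernel would have a nonzero monomial multiple of degree $-2$. Hence, we
  have $N_{n+1} = x_0N_n$ for all $n \ge 1$.

  For~(1), it suffices to treat a monomial $u = x_{j_1} \dotsb x_{j_k}$ of
  degree $k$. Locally on $B$, choose a column vector $\mathbf{e}$ of $k$
  generators for $N_1$. There are $k \times k$ matrices $M_j$ of functions on
  $B$ such that $(x_j\,\mathrm{Id} - x_0M_j)\,\mathbf{e} = 0$. Form the matrix
  whose $c$-th row is the $c$-th row of $x_{j_c}\mathrm{Id} - x_0M_{j_c}$. It
  annihilates $\mathbf{e}$, so its determinant annihilates $N$. This
  determinant is congruent to $u$ modulo $x_0$ and involves only the permitted
  variables. Since $B$ is affine, a partition of unity combines these local
  forms into a global form $\Phi_u$ with the same properties. The maps
  $\Phi_u \colon N_{n-k} \to N_n$ vanish for $n \ge k+1$, which proves~(1).

  The forms $\Phi_u$ with $|u|=k$ have no common zero on the hyperplane
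  $x_0=0$, so the supports in~(2) avoid it. A section whose support avoids this
  hyperplane is $x_0$ times a unique section with the same support. This
  proves~(2).
\end{proof}

\subsection*{Free coefficients}
We now separate the coefficients of $f_i$ that appear in the equations from
those that do not.

\begin{theorem}
  \label{t:change}
  Let $2 \le i \le m-1$. Suppose that $\lambda$ and $\lambda'$ both have $k$
  parts equal to $1$ and differ only in the multiplicity of the part $i$. If
  both multiplicities are at least $k+3$, then $H(\lambda)$ and $H(\lambda')$
  are stably equivalent.
\end{theorem}

\begin{proof}
  Let $d$ be either multiplicity and use the standing notation. Neither $s$ nor
  $\nu$ depends on $d$. Fix coordinates on $\PP^m$. Let $Q_d$ be the scheme
  parametrizing the forms $f_m,\dotsc,f_i$ of a frame in these coordinates,
  together with a quotient $\cF$ of $\cI_X(r)$ having Hilbert polynomial
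  $p_\nu$. By Theorem~\ref{t:quot}, the base change of $P(\mu) \to H(\mu)$ to
  $H(\lambda)$ is a stable fibration $\GL_{m+1} \times Q_d \to H(\lambda)$.

  Let $Q_d^* \subset Q_d$ be the open subscheme on which $\cF$ satisfies
  \eqref{f:star} and $x_0$ does not divide $f_i$. The inequality in
  \eqref{f:star} always holds by Proposition~\ref{p:points}. The other two
  conditions hold once $x_0$ is replaced with a general linear form, and this
  can be done without changing the planes $\Lambda_j$ or the divisors $D_j$.
  Hence, $\GL_{m+1} \times Q_d^* \to H(\lambda)$ is still surjective, and so is
  a stable fibration.

  Next, we parametrize the sheaves $\cF$ independently of $d$. Choose $n$ such
  that all of them are $n$-regular, for both values of $d$. In the Quot scheme
  of $\cO(-n)^{\oplus p_\nu(n)}$ with Hilbert polynomial $p_\nu$, let $B_0$ be
  the open subscheme on which $\cF$ is $n$-regular, the given sections form a
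  basis of $H^0\bigl(\cF(n)\bigr)$, and \eqref{f:star} holds. As $B_0$ is
  quasi-projective, Jouanolou's lemma~\cite[Lemme~1.5]{Jou} provides an affine
  scheme $B$ that is a torsor under a vector bundle over $B_0$. Fix forms
  $\Phi_u$ on $B$ as in Lemma~\ref{l:CH}. The principal bundle of bases of
  $H^0\bigl(\cF(n)\bigr)$ over $Q_d^*$ maps to $B_0$. Let $E_d$ be its base
  change to $B$, so that $E_d \to Q_d^*$ is a stable fibration.

  For $j>i$, set $n_j \coloneqq s - \deg g_j \ge -1$; these integers do not
  depend on $d$. By Lemma~\ref{l:frame}\,(1), a $T$-valued point of $E_d$
  consists of a morphism $T \to B$, forms $f_m,\dotsc,f_i$ as above, and
  sections $\sigma_i \in H^0(\cF_T)$ and
  $\sigma_j \in H^0\bigl(\cF_T(-d-n_j)\bigr)$ for $j>i$. These sections
  generate $\cF_T$ and satisfy
  \begin{align}
    x_j\,\sigma_l &= f_{j-1} \dotsb f_l\,x_l\,\sigma_j
    && \text{for $i<l<j$}, \label{f:rel1} \\
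    x_j\,\sigma_i &= f_{j-1} \dotsb f_{i+1}\,f_i\,\sigma_j
    && \text{for $i<j$}. \label{f:rel2}
  \end{align}
  We make two substitutions. First, for $j>i$, set
  \[
    \tau_j \coloneqq x_0^{\,d-k-3}\sigma_j
    \in H^0\bigl(\cF_T(-k-3-n_j)\bigr).
  \]
  By Lemma~\ref{l:CH}\,(2), this substitution is bijective and $x_0$ is
  invertible on the supports of these sections. Hence, $\tau_j$ and $\sigma_j$
  generate the same subsheaf, and \eqref{f:rel1} is equivalent to the same
  system for the sections $\tau_j$.

  Second, let $u$ range over the monomials in $x_1,\dotsc,x_i$. Since
  $\Phi_u \equiv u \pmod{x_0}$, a unitriangular change of basis gives a unique
  expression
  \[
    f_i = x_0^{\,d-k-3}\,\bar f
    + \sum_{k \le |u| \le d} c_u\,x_0^{\,d-|u|}\,\Phi_u
    \qquad\text{where}\qquad
    \bar f = \sum_{|u|<k} c_u\,x_0^{\,k+3-|u|}\,u .
  \]
  Lemma~\ref{l:CH}\,(1) yields $f_i\,\sigma_j = \bar f\,\tau_j$, so
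  \eqref{f:rel2} becomes
  $x_j\sigma_i = f_{j-1} \dotsb f_{i+1}\,\bar f\,\tau_j$. The coefficients $c_u$
  with $|u| \ge k$ have disappeared from the equations. The only condition on
  them is that $x_0$ does not divide $f_i$, which says that the coefficients
  with $|u|=d$ do not all vanish. This defines a nonempty open subset $G_d$ of
  an affine space.

  Therefore, we have $E_d \cong E \times G_d$, where $E$ parametrizes the
  morphism to $B$, the forms $f_m,\dotsc,f_{i+1},\bar f$, and the generating
  sections $\sigma_i,\tau_{i+1},\dotsc,\tau_m$, subject to the transformed
  equations. Nothing in this description of $E$ involves $d$. Both Hilbert
  schemes are stably equivalent to $E$.
\end{proof}

\subsection*{Commuting matrices}
When the repeated part is $2$, the scheme $E$ is completely explicit.

\begin{corollary}
  \label{c:matrix}
  Assume that $m \ge 3$ and $a_2 \ge k+3$, where $k=a_1$. The scheme
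  $H(\lambda)$ is stably equivalent to the scheme parametrizing
  \begin{itemize}
  \item commuting $k \times k$ matrices $A_1,\dotsc,A_m$,
  \item vectors $v_2,\dotsc,v_m$ that generate $\KK^k$ under these matrices,
  \item a polynomial $\phi_2 \in \KK[y_1,y_2]$ of degree less than $k$ and, for
    $j \ge 3$, nonzero polynomials $\phi_j \in \KK[y_1,\dotsc,y_j]$ of degree
    at most $a_j$,
  \end{itemize}
  such that $A_jv_2 = (\phi_{j-1} \dotsb \phi_2)(A)\,v_j$ for $2<j$ and
  $A_jv_l = (\phi_{j-1} \dotsb \phi_l)(A)\,A_lv_j$ for $2<l<j$.
\end{corollary}

\begin{proof}
  For $i=2$, the sheaf $\cF$ has length $k$, and \eqref{f:star} says that its
  support lies in the affine chart $x_0 \ne 0$. Hence, $B_0$ is the affine
  scheme of commuting $m$-tuples of matrices, and we may take $B = B_0$.
  Setting $x_0=1$ in the description of $E$ gives the stated scheme.
\end{proof}

\begin{example}
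  Take $m=4$ and $\lambda = (3^c,2^d,1)$ with $c \ge 1$ and $d \ge 4$. The
  matrices are scalars $y_j$, and the values $y_3,y_4,\phi_2,\phi_3(y)$ define a
  smooth morphism from the space of the $y_j$ and $\phi_j$ to $\AA^4$. The
  equations are smooth where $v_2$ or $v_3$ is nonzero. On the chart $v_4=1$,
  they are the maximal minors of
  \[
    \begin{bmatrix} y_4 & y_3 & \phi_2 \\ \phi_3(y) & v_3 & v_2 \end{bmatrix}.
  \]
  Up to smooth factors, the only singularity of $H(\lambda)$ is thus the cone
  over the Segre variety $\PP^1 \times \PP^2$. These Hilbert schemes are normal
  and Cohen--Macaulay, but not Gorenstein.
\end{example}

\section{Components and finite classification}

In this last section, we prove the three main theorems and test their
hypotheses.

\begin{proof}[Proof of Theorem~\ref{t:A}]
  Fogarty's splitting \cite[p.~514]{Fog} expresses $H(\lambda)$ as the product
  of a projective space and the Hilbert scheme obtained by deleting the parts
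  equal to $m$; see also \cite[Section~3]{SS}. It remains to apply
  Theorem~\ref{t:change} to each index $2 \le i \le m-1$ with $a_i > k+3$.
\end{proof}

\subsection*{Isolated points}
The converse statements come from Hilbert schemes of points, by the standard
device of taking disjoint unions. Disjoint pairs form a dense open subset of
$H(\lambda^\circ) \times \Hilb^{a_1}(\PP^m)$. On this subset, the union map to
$H(\lambda)$ is \'etale, because disjoint subschemes deform independently. It
is injective because a residual flag with parts at least $2$ has no isolated
points. Hence, it is an open immersion. The scheme $H(\lambda^\circ)$ is smooth
and irreducible \cite[Theorem~3.2]{SS}. Thus, distinct components of
$\Hilb^{a_1}(\PP^m)$ give distinct components of $H(\lambda)$, with the same
differences in dimension and the same generic multiplicities.

\begin{lemma}
  \label{l:78}
  For $m \ge 3$, the scheme $H(\lambda)$ has more than $\lfloor a_1/78 \rfloor$
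  components, and the largest and smallest of their dimensions differ by at
  least $\lfloor a_1/78 \rfloor$.
\end{lemma}

\begin{proof}
  We may assume that $\lambda = (1^k)$. Iarrobino~\cite[Example~4.3]{Iar} gives
  a family of dimension $235 = 3 \cdot 78+1$ in $\Hilb^{78}(\AA^3)$. We recall
  the count, which is independent of the characteristic. In three variables,
  choose a subspace $S_7$ of codimension $5$ in the $36$-dimensional space of
  septics. The sextics whose linear multiples lie in $S_7$ form a space of
  dimension at least $28-15=13$. Choose an $11$-dimensional subspace $S_6$ of
  it, and lift $S_6$ to order seven modulo $S_7$. Together with all forms of
  degree eight, these data define an ideal of colength $78$. Including
  translations, there are at least $155+22+55+3=235$ parameters.

  Taking graphs of $m-3$ functions on these subschemes shows that
  $\Hilb^{78}(\AA^m)$ has a component of dimension greater than $78m$. A general
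  point $\Gamma$ of this component is supported at $n<78$ points, as are all
  subschemes near $\Gamma$. For $0 \le j \le k/78$, consider a disjoint union of
  $j$ translates of $\Gamma$ and $k-78j$ reduced points. All nearby subschemes
  are supported at exactly $k-j(78-n)$ points, so different values of $j$ give
  different components. The local dimension is $mk$ for $j=0$, and it is at
  least $mk+j$ in general.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:B}]
  Theorem~\ref{t:A} shows that (1) implies (2). Condition~(2) implies (3) and
  (4), and each of these implies (1) by Lemma~\ref{l:78}.

  For the upper bound, set $k \coloneqq a_1$ and replace $\lambda$ by
  $\bar\lambda$, which has at most $t \coloneqq m(k+3)$ parts. We then use
  B\'ezout's theorem in the usual way; compare with \cite[Section~4]{Kwe}. By
  \cite{Got}, the scheme $H(\bar\lambda)$ is the locus, in a product of two
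  Grassmannians, of the subspaces $I_t \subset R_t$ and
  $I_{t+1} \subset R_{t+1}$ such that $R_1I_t \subset I_{t+1}$. A product of two
  general standard affine charts meets every component. This product has
  dimension $n \le (\dim R_{t+1})^2$, and the equations have degree at most two
  on it. Hence, there are at most $2^n$ components. It remains to observe that
  $\dim R_{t+1} = \binom{m(k+4)+1}{m}$.

  For the lower bound, Satriano--Staal~\cite{SaSt} prove that, for each
  $n \ge 2$, the ideal
  $\langle x,y \rangle^n + \langle z,w \rangle^2 + \langle xz-yw \rangle$
  defines a smooth point $\Gamma_n$ of $\Hilb^{n(n+2)}(\AA^4)$ on a component
  that parametrizes only irreducible subschemes. Any flat deformation of
  $\Gamma_n$ embeds in $\AA^4$ locally on the base, so all subschemes near
  $\Gamma_n$ in $\PP^m$ are also irreducible. We may assume that
  $N \coloneqq \lfloor k^{1/3} \rfloor \ge 2$, and we have
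  $\sum_{n=2}^N n(n+2) \le N^3 \le k$. For each subset of $\{2,\dotsc,N\}$, take
  a disjoint union of the corresponding schemes $\Gamma_n$ and enough reduced
  points to reach length $k$. The lengths of the connected components are
  constant near each of these $2^{N-1}$ subschemes, so no two of them lie on a
  common component of $\Hilb^k(\PP^m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:C}]
  The listed properties are invariants of stable equivalence. By
  Theorem~\ref{t:A}, it suffices to bound $a_1$. Since $H(\lambda)$ is
  connected~\cite{Har66}, each of the first five properties implies that it is
  equidimensional. Lemma~\ref{l:78} then gives $a_1 \le 77$.

  Suppose that $m \ge 4$ and that $\KK$ has characteristic zero. The scheme
  $\Hilb^8(\AA^m)$ has components of dimensions $8m$ and $8m-7$ by \cite{CEVV},
  and $\Hilb^{21}(\AA^m)$ has a generically nonreduced component by \cite{Jel}.
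  Adding isolated points shows that $H(\lambda)$ is not equidimensional when
  $a_1 \ge 8$ and is not reduced when $a_1 \ge 21$.
\end{proof}

\subsection*{Sharpness}
The threshold in our results is dictated by space curves.

\begin{example}
  \label{e:sharp}
  Let $m=3$ and $k \ge 1$. The union of a smooth plane curve of degree $k+1$ and
  an incident line outside its plane has degree $k+2$ and genus
  $\binom{k+1}{2}-k$. Its partition is $(2^{k+2},1^k)$, but it contains no plane
  curve of degree $k+2$. Thus, Theorem~\ref{t:quot} fails for $d=k+2$. For
  $k=1$, Theorem~\ref{t:change} fails as well, because $H(2^3,1)$ has two
  components~\cite{PS} whereas $H(2^4,1)$ is smooth and irreducible~\cite{SS}.
\end{example}

When $m$ varies, the number of components is bounded in terms of $a_1$ and the
dimension of the subschemes, but not in terms of $a_1$ alone.

\begin{corollary}
  \label{c:span}
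  The number of components of $\Hilb^{p_\lambda}(\PP^m)$ is bounded by a
  function of $a_1$ and $\lambda_1$. In particular, for curves of degree $d$ and
  genus $\binom{d-1}{2}-k$ in any projective space, it is bounded by a function
  of $k$.
\end{corollary}

\begin{proof}
  By Lemma~\ref{l:mono}, each subscheme $Z$ satisfies
  $\dim (R/I_Z)_1 \le \lambda_1+1+a_1$, so it lies in a plane of dimension at
  most $n \coloneqq \lambda_1+a_1$. For $m \ge n$, the Hilbert scheme is
  therefore the image of $\GL_{m+1} \times \Hilb^{p_\lambda}(\PP^n)$. This
  leaves finitely many values of $m$. Theorem~\ref{t:B} applies for $m \ge 3$,
  and the Hilbert scheme is irreducible for $m \le 2$ by \cite{Fog}.
\end{proof}

\begin{example}
  \label{e:m}
  For $m \ge 6$, let $\lambda \coloneqq (m-1,m-2,\dotsc,5,2^7,1^4)$. We claim
  that $H(\lambda)$ has at least $m-5$ components. By Theorem~\ref{t:quot}, it
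  parametrizes the quotients $\cQ$ of $\cI_X$ of length four. Fix
  $5 \le j \le m-1$. Near a general point of $D_j$, a general flag $X$ is a
  linear space of dimension at least four and codimension at least two. Let
  $\cQ$ be the module $\KK^2 \oplus \KK^2$, supported at this point, on which
  four coordinates along $D_j$ act as a basis of the maps from the first summand
  to the second, and the other coordinates act as zero. It has two generators,
  so it is a quotient of the conormal bundle of $D_j$, and hence of $\cI_X$.

  The coordinates generate an algebra of dimension five on $\cQ$, and one of
  dimension at least five on every nearby quotient. A commutative algebra of
  $n \times n$ matrices has dimension at most $n$ when $n \le 3$ or when it has a
  cyclic vector. Hence, each nearby quotient is supported at one point and is
  not cyclic. That point lies on the corresponding divisor $D_j$ and on no other
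  $D_l$. We obtain $m-5$ pairwise disjoint nonempty open subsets of
  $H(\lambda)$, which proves the claim.
\end{example}

\end{document}
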